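\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Out}{\mathrm{Out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\begin{document}

\title{Random Oracles and Individual Information Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muchnik and Romashchenko conjectured that a random oracle cannot help to extract, from given strings, further strings with prescribed Kolmogorov complexities. We disprove the conjecture for four given strings and three extracted ones, and prove it for two given strings and one extracted one. The positive result yields the Ahlswede--K\"orner lemma for pairs of strings, without any stochasticity assumption.
\end{abstract}

\section{Introduction}
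A sender knows two strings $x$ and $y$, and wants Alice to learn $x$ and Bob to learn $y$. He broadcasts one string $w$ and then sends a private message to each of them. In terms of Kolmogorov complexity the three costs are $C(w)$, $C(x|w)$ and $C(y|w)$. The achievable triples form the \emph{Gray--Wyner profile} of the pair. Now give all participants a common table of random bits. The table says nothing about $x$ and $y$, so one expects the costs to stay as they were. Muchnik and Romashchenko \cite{MR10} conjectured this for all tasks of this kind:

\begin{quote}
Let $\bar x$ be a tuple of strings and let $z$ have mutual information $O(\log n)$ with it. For every tuple $\bar y$ there is a tuple $\bar y'$ such that each subtuple of $(\bar x,\bar y')$ has, up to $O(\log n)$, the complexity that the corresponding subtuple of $(\bar x,\bar y)$ has conditional on $z$.
\end{quote}
Here the numbers of strings are fixed and $n$ bounds their complexities. The conjecture was proved in \cite{MR10} for \emph{stochastic} $\bar x$, the typical elements of simple finite sets. For such a set one can select a few tables that serve most of its elements. The difficulty with an arbitrary tuple is that it may turn up only after the tables have been selected, and may depend on them.

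Buhrman, Klauck, Vereshchagin and Vit\'anyi \cite{BKVV} met the same phenomenon in individual communication complexity. They treat a message as the name of a rectangle, and they use a \emph{count} of enumerated objects to turn an enumeration into a finished list. With such a count a protocol can find the short descriptions it needs. With a count of the simple protocols, an adversary can instead build an input that defeats all of them. Our counterexample uses the leading bits of a count in the second way.

We write $C$ for plain complexity and $I(x:y)=C(x)+C(y)-C(x,y)$. The signs $\approx$ and $\lesssim$ hide additive terms $O(\log n)$, for strings of complexity $O(n)$. Symmetry of information, $C(x,y)\approx C(x)+C(y|x)$, is used without comment; see \cite{SUV}. Replacing $x,y$ by padded shortest programs changes nothing at this precision, so we may take $x,y\in\{0,1\}^n$.

{\bf Results and Related Work:}
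We first prove a coding theorem for rectangles. If a randomized algorithm enumerates a rectangle containing $(x,y)$ with probability $2^{-\gamma}$, then a rectangle of about the same size containing $(x,y)$ can be enumerated from about $\gamma$ bits. From this we derive that the conjecture holds for a pair $\bar x$ and a single string $\bar y$. We also answer three questions from the list of Romashchenko, Shen and Zimand \cite{RSZ}. The Gray--Wyner profile determines the extended and Wyner profiles (part of Question~8). Random oracles change none of these profiles (Question~9). The Ahlswede--K\"orner lemma holds for all pairs (Question~10, for conditions of polynomial complexity). We then show that the general conjecture is false: a random oracle can save $\Omega(n^{1/3})$ bits in a protocol with three messages.

To our knowledge, Questions 9 and 10 had been answered only for stochastic pairs. For arbitrary strings, \cite{MR10} treats the extreme case of fully extractable mutual information, with precision $o(n)$. For algorithms that print a finished set and halt, the coding theorem follows from the on-line covering argument of Vereshchagin and Vit\'anyi \cite{VV10}. Our rectangles keep growing, and that argument does not apply to them. We combine the dyadic rebuilding of Bentley and Saxe \cite{BS80} with a sampling argument of $\varepsilon$-net type \cite{HW87}. Li and El Gamal \cite{LE18} have a counterpart of Theorem~\ref{th.ext} for Shannon entropy. The counterexample restricts polynomials to lines, as in instance hiding \cite{BF90}. Randomness is known to help total protocols on individual inputs \cite{BKV08}, but the conjecture allows partial programs too, and our lower bound holds against them.

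\section{Profiles and rectangles}

\begin{definition}
The \emph{Gray--Wyner profile} $\GW(x,y)$ is the set of triples $(a,b,\gamma)$ for which some $w$ has $C(x|w)\le a$, $C(y|w)\le b$ and $C(w)\le\gamma$. The \emph{extended profile} is the set of all quadruples
\[
\bigl(C(x|z),\ C(y|z),\ C(x,y|z),\ C(z|x,y)\bigr).
\]
The \emph{Wyner profile} is the set of pairs $(\alpha,\beta)$ for which some $z$ has $C(z)\le\alpha$ and $I(x:y|z)\le\beta$. We consider only points with coordinates $O(n)$.
\end{definition}

\begin{definition}
A \emph{random rectangle of size $(a,b)$} is an algorithm, with a program of $O(\log n)$ bits, that reads an infinite sequence $\omega$ of fair coin flips and enumerates sets $A_\omega,B_\omega\subseteq\{0,1\}^n$ with $|A_\omega|\le2^a$ and $|B_\omega|\le2^b$. It need not halt. It \emph{contains} $(x,y)$ if $x\in A_\omega$ and $y\in B_\omega$.
\end{definition}

Four simple facts will be needed.

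(1) If an algorithm enumerates $K$ objects, then from $B$ and $\lfloor K/B\rfloor$ we can compute a finished list that misses fewer than $B$ of them.\\
Indeed, wait until $B\lfloor K/B\rfloor$ objects have appeared.

(2) Let $C(z)=O(n)$, $a=C(x|z)$ and $b=C(y|z)$. Some random rectangle of size $(a+1,b+1)$ contains $(x,y)$ with probability at least $2^{-I(z:(x,y))-O(\log n)}$.\\
Indeed, run a random program of length $C(z)$. If it prints $z'$, enumerate all $x'$ with $C(x'|z')\le a$ and all $y'$ with $C(y'|z')\le b$. Given $x,y$ and $O(\log n)$ bits we can enumerate the programs whose rectangle contains $(x,y)$. One of them prints $z$, so there are at least $2^{C(z|x,y)-O(\log n)}$ of them.

(3) Let $a,b,\gamma=O(n)$. Suppose that, with probability greater than $p$, the triple $(a,b,\gamma)$ belongs to $\GW(x,y)$ relativized to a random oracle. Then some random rectangle of size $(a+1,b+1)$ contains $(x,y)$ with probability greater than $p2^{-\gamma-1}$.\\
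Indeed, use $\gamma+1$ coin flips to guess a program for $w$ and the other flips as the oracle, and continue as in (2).

(4) For all $w,v_1,v_2$ and $0\le t\lesssim C(w)$ there is $f$ with
\[
C(f|w)\approx0,\qquad C(f)\approx t,\qquad C(f|v_i)\approx\min\{t,C(w|v_i)\}\quad(i=1,2).
\]
We call $f$ a \emph{fingerprint of $w$ of size $t$ for $v_1,v_2$}.\\
Muchnik's theorem with two conditions \cite{Mu02}, \cite[Chapter 12]{SUV} gives a string $u$ of length $\max_i C(w|v_i)$ with $C(u|w)\approx0$, whose prefix $u_i$ of length $C(w|v_i)$ satisfies $C(w|u_i,v_i)\approx0$. In particular $C(u)\approx|u|$. Append to $u$ the first shortest program found for $w$ given $u$. The result has length $\approx C(w)$, is simple given $w$, and determines $w$. Let $f$ be its prefix of length $t$, or all of it if it is shorter. If $t\ge C(w|v_i)$, then $f$ and $w$ are equivalent given $v_i$. Otherwise $C(w|v_i)\lesssim C(f|v_i)+C(w|v_i)-t$, so $C(f|v_i)\approx t$. The same estimate with the empty condition gives $C(f)\approx t$.

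\section{Random rectangles}

It is tempting to fix a few values of $\omega$ and use their rectangles. This fails, because the algorithm may ignore exactly these values from then on. We shall instead sample row sets that are already finished, and show that they can replace the unsampled ones in every later use.

\subsection{One small family serves all later requests}

\begin{lemma}\label{lem.sparse}
Let $\ell\ge1$ and $|X|\le2^\ell$. Let $Q$ be a finite set with rational weights $\lambda(q)>0$ and sets $A_q\subseteq X$. Suppose that $M=\sum_q\lambda(q)|A_q|\le2^\ell$. From these data one can compute a family $\mathcal F$ of nonempty sets, each a singleton or one of the $A_q$, such that:
\begin{itemize}
\item[(a)] $\sum_{A\in\mathcal F}|A|=O(\ell^3M)$;
\item[(b)] whenever $0\le v(q)\le\lambda(q)$ for all $q$ and $W=\sum_qv(q)$, the set
\[
N(v)=\Bigl\{x:\sum_{q:\,x\in A_q}v(q)\ge1\Bigr\}
\]
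can be covered by $O(\ell W)$ members of $\mathcal F$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=2\ell+20$, $\kappa=128L(\ell+1)$ and $\tau=\kappa(\ell+2)$. Call a nonempty $S\subseteq X$ \emph{popular} if the indices $q$ with $|A_q\cap S|\ge L$ have total weight at least $|S|/\kappa$. We want a selection of sets $A_q$, of total size at most $4\tau M$, such that
\begin{equation}\label{eq.net}
\text{every popular $S$ has at least $L$ points in some selected set.}
\end{equation}
Select each $A_q$ independently with probability $\min\{1,\tau\lambda(q)\}$. The size bound fails with probability at most $1/4$. A popular set of size $j$ violates \eqref{eq.net} with probability at most $e^{-(\ell+2)j}$. There are at most $2^{\ell j}$ such sets, so \eqref{eq.net} fails with probability at most $\sum_{j\ge1}4^{-j}=1/3$. A suitable selection therefore exists, and exhaustive search finds one.

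Let $\mathcal F$ consist of the nonempty selected sets and the singletons $\{x\}$ with $x\in N(\lambda)$. There are at most $M$ such singletons. This proves (a), and also $|\mathcal F|\le(4\tau+1)2^\ell\le2^L/4$.

For (b) assume $N(v)\ne\emptyset$, so that $W\ge1$. We claim that every $N\subseteq N(v)$ with $|N|\ge8LW$ has at least $|N|/(64W)$ points in a single member of $\mathcal F$. Given the claim, $O(\ell W)$ greedy steps leave fewer than $8LW$ points, and singletons cover those.

To prove the claim put $d(q)=|A_q\cap N|$. Then $\sum_qv(q)d(q)\ge|N|$. The indices with $d(q)<|N|/(2W)$ contribute at most $|N|/2$. Split the others into at most $\ell+1$ ranges of the form $D\le d(q)<2D$. For some $D\ge|N|/(2W)\ge4L$, the set $H$ of indices in the range satisfies
\[
v(H)\ge\frac{|N|}{4(\ell+1)D}.
\]
Suppose that every member of $\mathcal F$ contains at most $D/32$ points of $N$. Form $S$ by keeping each point of $N$ independently with probability $p=4L/D$. Each of the following statements fails with probability at most $1/4$.
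\begin{itemize}
\item $|S|\le16L|N|/D$. This is Markov's inequality.
\item The indices $q\in H$ with $|A_q\cap S|\ge L$ have $v$-weight at least $v(H)/2$. For $q\in H$ the mean of $|A_q\cap S|$ is at least $4L$, so by Chebyshev's inequality it falls below $L$ with probability at most $4/(9L)\le1/8$. Now apply Markov's inequality.
\item No member of $\mathcal F$ has $L$ points in $S$. A given member has that many with probability at most $(epD/(32L))^L=(e/8)^L<2^{-L}$.
\end{itemize}
So some $S$ satisfies all three. Since $v\le\lambda$, the first two make $S$ popular, and then the third contradicts \eqref{eq.net}. Hence some member has more than $D/32\ge|N|/(64W)$ points of $N$.
\end{proof}

\subsection{Random equals deterministic for rectangles}

\begin{theorem}\label{th.code}
If a random rectangle of size $(a,b)$ contains $(x,y)$ with probability greater than $2^{-\gamma}$, then there is $w$ with
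\[
C(w)\lesssim\gamma,\qquad C(x|w)\lesssim a,\qquad C(y|w)\lesssim b,\qquad C(w|x,y)\approx0.
\]
\end{theorem}

\begin{proof}
We may assume that $a,b,\gamma$ are integers with $a,b\le n$. We may also assume $\gamma\le2n$, since otherwise $w=(x,y)$ works. Put $\nu=2n+1$ and let $\lambda$ be the uniform measure on coin sequences multiplied by $\nu^22^\gamma$. For $u\in\{0,1\}^n$ let
\[
U_u=\{\omega:u\in A_\omega\},\qquad V_u=\{\omega:u\in B_\omega\}.
\]
Enumerate these open sets, cylinder by cylinder. List a pair $(u,u')$, once, when the enumerated parts of $U_u$ and $V_{u'}$ have an intersection of measure greater than $\nu^2$. The pair $(x,y)$ is eventually listed.

\emph{Time.} We measure time by the number of pairs listed, which never exceeds $2^{2n}$. Let $U_u^t,V_u^t$ be the parts enumerated when the $t$th pair is listed, with $U_u^0=V_u^0=\emptyset$. For a dyadic interval $I=(s,t]=(j2^i,(j+1)2^i]$ whose right end is reached, put $U_u^I=U_u^t\setminus U_u^s$, and define $V_u^I$ likewise. There are at most $\nu$ lengths, and dyadic intervals of equal length are disjoint. Hence
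\begin{equation}\label{eq.mass}
\sum_I\sum_u\lambda(U_u^I)\le\nu^32^{\gamma+a},\qquad
\sum_I\sum_u\lambda(V_u^I)\le\nu^32^{\gamma+b}.
\end{equation}
The binary expansion of $t$ splits $(0,t]$ into a sequence $\mathcal D(t)$ of at most $\nu$ dyadic intervals of decreasing length. Their right ends are the roundings of the count $t$ in fact (1). If $(x,y)$ is the $t$th pair, there are $I,J\in\mathcal D(t)$ with
\begin{equation}\label{eq.IJ}
\lambda(U_x^I\cap V_y^J)\ge1.
\end{equation}
Exchanging rows and columns if necessary, assume that $I=J$ or $I$ precedes $J$. If $t'$ is the right end of $J$, then $I\in\mathcal D(t')$ and $J$ is the last interval of $\mathcal D(t')$.

\emph{Rows.} When a dyadic interval $I$ ends, split the coin sequences into finitely many cylinders $q$ so that every $U_u^I$ is a union of them. Put $A_q=\{u:q\subseteq U_u^I\}$; this set has at most $2^a$ elements. Lemma~\ref{lem.sparse}, with $\ell=O(n)$ and $M=\sum_u\lambda(U_u^I)$, gives a family $\mathcal F_I$. Append its members, one after another, to a single list $R$ of strings. By \eqref{eq.mass}, the length of $R$ never exceeds $n^{O(1)}2^{\gamma+a}$.

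\emph{Window} $j$ consists of positions $j2^a+1,\dots,(j+2)2^a$ of $R$. Every member lies within a window, and we assign it to the first such window. Only $n^{O(1)}2^\gamma$ windows are used. Each window $j$ has its own list $L_j$, initially empty.

\emph{Columns.} At each time $s$, after extending $R$, let $J'$ be the last interval of $\mathcal D(s)$. For every $I'\in\mathcal D(s)$ and every string $u'$, cover the set
\[
\{u:\lambda(U_u^{I'}\cap V_{u'}^{J'})\ge1\}
\]
by as few members of $\mathcal F_{I'}$ as possible. Part (b) of the lemma, with $v(q)=\lambda(q\cap V_{u'}^{J'})$, shows that $O(n\lambda(V_{u'}^{J'}))$ members suffice. For each member used, append $u'$ to the list of that member's window. By \eqref{eq.mass}, the lists $L_j$ have total length at most $n^{O(1)}2^{\gamma+b}$.

\emph{Names.} Cut each $L_j$ into consecutive blocks of $2^b$ entries, the last block possibly incomplete. Number all blocks in the order in which they are started. There is at most one incomplete block per window, so there are at most $n^{O(1)}2^\gamma$ blocks.

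By \eqref{eq.IJ}, at time $t'$ the string $y$ enters a block whose window contains $x$. Let $w$ be the number of the first block found to have this property. Then $C(w)\lesssim\gamma$. The whole process is determined by $O(\log n)$ bits, so running it finds $w$ from $x,y$. Given $w$, it finds $x$ from its position in the window, which takes $a+1$ bits, and $y$ from its position in the block, which takes $b$ bits.
\end{proof}

\section{Pairs}

\subsection{The Gray--Wyner profile determines the extended profile}

Theorem~\ref{th.code} provides upper bounds only. Fingerprints turn them into equalities.

\begin{theorem}\label{th.ext}
Let $x,y$ have complexity at most $n$, and let $a,b,c,e$ be nonnegative integers of size $O(n)$. The following are equivalent.
\begin{itemize}
\item[(i)] Some $z$ has $C(x|z)\approx a$, $C(y|z)\approx b$, $C(x,y|z)\approx c$ and $C(z|x,y)\approx e$.
\item[(ii)] $a\lesssim C(x)$, $b\lesssim C(y)$, $\max\{a,b\}\lesssim c$, and $(a,b,C(x,y)-c)$ is within $O(\log n)$ of a point of $\GW(x,y)$.
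\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). The three inequalities are obvious. Since $I(z:(x,y))\approx C(x,y)-c$, fact (2) and Theorem~\ref{th.code} give the required point of $\GW(x,y)$.

Assume (ii). Apply fact (2) and Theorem~\ref{th.code} to a witness for the point of $\GW(x,y)$. We obtain $w$ with
\[
C(w|x,y)\approx0,\quad C(w)\lesssim C(x,y)-c,\quad a':=C(x|w)\lesssim a,\quad b':=C(y|w)\lesssim b.
\]
By symmetry assume $\Delta:=a-a'\ge b-b'$. We take three fingerprints, all simple given $(x,y)$. A size that is negative by $O(\log n)$ is read as $0$.

Let $f_1$ be a fingerprint of $w$ of size $C(w)-\Delta$ for $x,y$. This size is $\approx C(w|x)+C(x)-a\gtrsim C(w|x)$. Therefore
\begin{align*}
C(x|f_1)&\approx a'+\Delta=a,\\
b_1:=C(y|f_1)&\approx\min\{C(y),\,b'+\Delta\},\\
c_1:=C(x,y|f_1)&\approx C(x,y)-C(w)+\Delta\gtrsim c+\Delta.
\end{align*}
In particular $b\lesssim b_1\lesssim b+\Delta$.

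Let $f_2$ be a fingerprint of $y$ of size $b_1-b$ for the condition $(x,f_1)$. We have $C(y|x,f_1)\approx c_1-a\gtrsim\Delta\gtrsim b_1-b$. So $f_2$ is independent of $(x,f_1)$, and it is simple given $y$. Hence
\[
C(x|f_1,f_2)\approx a,\quad C(y|f_1,f_2)\approx b,\quad c_2:=C(x,y|f_1,f_2)\approx c_1-(b_1-b)\gtrsim c.
\]

Let $f_3$ be a fingerprint of $(x,y)$ of size $c_2-c$ for the conditions $(x,f_1,f_2)$ and $(y,f_1,f_2)$. Under these conditions $(x,y)$ has complexities $\approx c_2-a$ and $\approx c_2-b$, both $\gtrsim c_2-c$. So $f_3$ is independent of each condition. Adding it keeps the conditional complexities of $x$ and of $y$, and lowers that of $(x,y)$ to $\approx c$.

Finally let $z$ consist of $f_1,f_2,f_3$ and $e$ bits that are incompressible given $x,y,f_1,f_2,f_3$.
\end{proof}

The set $\GW(x,y)$ determines $C(x)$, $C(y)$ and $C(x,y)$ with logarithmic precision. By the theorem it determines the extended profile, and hence the Wyner profile. Moreover, (ii) does not mention $e$. Taking $e=0$ gives the Ahlswede--K\"orner lemma.

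\begin{corollary}\label{co.ak}
For all $x,y,z$ of complexity at most $n$ there is $z'$ with $C(z'|x,y)\approx0$ and
\[
C(x|z')\approx C(x|z),\qquad C(y|z')\approx C(y|z),\qquad C(x,y|z')\approx C(x,y|z).
\]
\end{corollary}

\begin{remark}\label{rem.long}
Question 10 of \cite{RSZ} states no bound on $z$. For arbitrary $z$ the corollary has error $O(\log(n+C(z)))$, which is $O(\log n)$ when $C(z)$ is polynomial in $n$. We do not know whether the dependence on $C(z)$ can be removed.
\end{remark}

\subsection{Random oracles do not help a pair}

\begin{corollary}\label{co.pair}
The conjecture holds when $\bar x$ is a pair $(x,y)$ and $\bar y$ is one string $w$.
\end{corollary}

\begin{proof}
The condition $z$ changes $C(x)$, $C(y)$ and $C(x,y)$ by $O(\log n)$. The string $(z,w)$ shows that (ii) holds for $a=C(x|z,w)$, $b=C(y|z,w)$, $c=C(x,y|z,w)$. Take the string $w'$ given by (i) for $e=C(w|x,y,z)$. By symmetry of information, these seven quantities determine the complexities of all subtuples of $(x,y,w')$, and in the same way those of $(x,y,w)$ given $z$.
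\end{proof}

\begin{theorem}\label{th.oracle}
Let $x,y$ have complexity at most $n$. With probability $1-O(1/n)$, relativization to a random oracle moves the Gray--Wyner, Wyner and extended profiles of $(x,y)$ by $O(\log n)$ in Hausdorff distance.
\end{theorem}

\begin{proof}
Any oracle preserves the points of $\GW(x,y)$ up to $O(1)$. For the converse it suffices to consider the $O(n^3)$ triples with entries at most $2n+O(1)$, since every point of the relativized profile dominates one of its points of this kind. Call such a triple \emph{rare} if it belongs to the relativized profile with probability at most $n^{-4}$. With probability $1-O(1/n)$ no rare triple belongs to it. Every other triple is within $O(\log n)$ of $\GW(x,y)$, by fact (3) and Theorem~\ref{th.code}. Theorem~\ref{th.ext} and its proof relativize with constants independent of the oracle, so the other two profiles follow.
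\end{proof}

\section{Protocols: a random oracle is better than none}

Alice and Bob each send a hash of their input to Carol. She answers with one message, and from this message and their two inputs a function of all three inputs must be computed. Carol's answer will be short when both hashes are taken in the same direction, provided that this direction avoids a small set $S$. A random oracle supplies such a direction. We choose $S$ after the simple hash functions are known, so that it contains every direction on which they often agree.

Fix an integer $g\ge1$ and put
\[
m=4g+5,\qquad \delta=2^{-m},\qquad d=10m,\qquad k=3dm.
\]
Let $F$ be the field with $2^k=\delta^{-3d}$ elements. Points and lines are those of $F^{d+1}$, with coordinates $X_0,\dots,X_d$.

\subsection{A function of three inputs}

For a polynomial $f$ of degree at most $d$, let $f^*$ be its homogeneous part of degree $d$. The coefficient of $t^d$ in $f(p+tv)$ is $f^*(v)$. For $S\subseteq\{0,1\}^d$, let $\mathcal L_S$ be the linear space of pairs $(f,f')$ of polynomials of degree at most $d$ with
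\[
f^*(1,z)=f'^*(1,z)\qquad\text{for all }z\in\{0,1\}^d\setminus S.
\]
Two sets $P,P'$ of $d+2$ points each are \emph{matched} if they lie on lines with a common direction $(1,z)$, where $z\in\{0,1\}^d\setminus S$.

\begin{lemma}\label{lem.rank}
If $P,P'$ are not matched, the map $(f,f')\mapsto(f|_P,f'|_{P'})$ has rank at least $2d+2$ on $\mathcal L_S$.
\end{lemma}

\begin{proof}
Polynomials of degree at most $d-1$ take arbitrary values on any $d$ points, and every pair of such polynomials is in $\mathcal L_S$.

Suppose $P$ is not collinear. For each $p\in P$ there are two other points of $P$ whose line misses $p$. Take a hyperplane through these two, and one through each of the other $d-1$ points, all avoiding $p$. The product of their equations vanishes on $P\setminus\{p\}$ but not at $p$. So the pairs $(f,f)$ realize all values on $P$, which gives rank $d+2$. The pairs $(0,f')$ with $\deg f'<d$ add at least $d$. The case of non-collinear $P'$ is symmetric.

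Now let $P,P'$ be collinear, with directions $v,v'$. The values on $P,P'$ determine $(f^*(v),f'^*(v'))$. Pairs of degree less than $d$ give rank $2d$ and make both these numbers zero. It remains to show that $(f^*(v),f'^*(v'))$ ranges over all of $F^2$.

If $v,v'$ are not proportional, use the pairs $(\phi^d,\phi^d)$, where the linear form $\phi$ vanishes at exactly one of them. Otherwise take $v=v'$. A pair $(\phi^d,\phi^d)$ gives $(1,1)$. It suffices to find a form $\psi$ of degree $d$ with $\psi(v)\ne0$ that vanishes at every $(1,z)$ with $z\notin S$, for then $(\psi,0)\in\mathcal L_S$. If $v$ is proportional to $(1,z)$ with $z\in\{0,1\}^d$, then $z\in S$, and we take
\[
\psi=\prod_{i:\,z_i=1}X_i\prod_{i:\,z_i=0}(X_0-X_i).
\]
If not, then $v_i\notin\{0,v_0\}$ for some $i\ge1$, and we take $\psi=X_i^{d-1}(X_i-X_0)$.
\end{proof}

Elements of $\mathcal L_S$ are too long to serve as inputs, so we use a sample of them. We want a list of pairs $(f_\rho,f'_\rho)\in\mathcal L_S$, indexed by $\rho\in F^{2d+3}$, such that for all unmatched $P,P'$ and all prescribed values on them
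\begin{equation}\label{eq.list}
\Pr_\rho\bigl[f_\rho|_P,\ f'_\rho|_{P'}\text{ take the prescribed values}\bigr]\le2|F|^{-(2d+2)}.
\end{equation}
In a random list, the expected number of indices that meet one prescription is at most $|F|$, by Lemma~\ref{lem.rank}. By the Chernoff bound it exceeds $2|F|$ with probability at most $e^{-|F|/3}$. There are at most $|F|^{(d+2)(2d+4)}$ prescriptions, so a suitable list exists. Take the first one, which is computable from $g$ and $S$, and define
\[
\Phi_S(q,q',\rho)=(f_\rho(q),f'_\rho(q'))\qquad(q,q'\in F^{d+1}).
\]

\subsection{Few hash functions do not suffice}

\begin{lemma}\label{lem.hash}
Let $\mathcal H$ be a set of at most $1/\delta$ functions on $F^{d+1}$, each with at most $|F|^d/\delta$ values. From $\mathcal H$ one can compute $S\subseteq\{0,1\}^d$, with $|S|\le16\delta^{-8}$, that has the following property. For all $h,h'\in\mathcal H$, every function $W$ with at most $|F|^{2d+1}/\delta$ values, and every function $\Out$,
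\[
\Pr_{q,q',\rho}\Bigl[\Out\bigl(q,q',W(h(q),h'(q'),\rho)\bigr)=\Phi_S(q,q',\rho)\Bigr]<\delta,
\]
where $q,q',\rho$ are uniform and independent.
\end{lemma}

\begin{proof}
Call a fiber $A$ of a function in $\mathcal H$ \emph{large} if $|A|\ge\delta^2|F|/8$. The other fibers of that function contain at most a fraction $\delta/8$ of all points. Put $\varepsilon=\delta^3$. A line is \emph{rich} for a large fiber $A$ if it contains at least $\varepsilon|A|$ points of $A$. There are fewer than $2/\varepsilon$ rich lines, since that many would cover at least $2|A|-2/\varepsilon^2>|A|$ points of $A$.

Let $p_h(z)$ be the probability that the $h$-fiber of a random point is large and has a rich line in direction $(1,z)$. Then $\sum_zp_h(z)\le2/\varepsilon$. Define
\[
S=\{z:p_h(z)\ge\varepsilon\delta/8\text{ for some }h\in\mathcal H\}.
\]
Its size is at most $16/(\varepsilon\delta)^2=16\delta^{-8}$.

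Suppose that $h,h',W,\Out$ succeed with probability at least $\delta$. Discard $(q,q')$ if one of the two fibers is not large, or if both have rich lines in a common direction $(1,z)$ with $z\notin S$. Since $q,q'$ are independent, this has probability at most
\[
\frac\delta4+\sum_{z\notin S}p_h(z)p_{h'}(z)\le\frac\delta4+\frac{\varepsilon\delta}8\cdot\frac2\varepsilon=\frac\delta2.
\]
So some undiscarded pair of fibers $A,A'$ has conditional success probability at least $\delta/2$. On $A\times A'$, Carol's answer $W$ depends only on $\rho$.

Draw one $\rho$ and $d+2$ independent pairs $(q_j,q'_j)$ from $A\times A'$. By convexity, all $d+2$ triples succeed with probability at least $(\delta/2)^{d+2}\ge\delta^{2d}$. We bound this probability from above in three cases.
\begin{itemize}
\item Two of the $q_j$, or two of the $q'_j$, coincide. This has probability at most $8(d+2)^2/(\delta^2|F|)=8(d+2)^2\delta^{3d-2}$.
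\item The sets $P=\{q_j\}$ and $P'=\{q'_j\}$ have $d+2$ points each and are matched. Then one of their two lines is not rich for its fiber. That line is determined by the first two points, and the other $d$ fall on it with probability at most $\varepsilon^d$. This case has probability at most $2\delta^{3d}$.
\item The sets have $d+2$ points each and are not matched. Fix the points. Each answer of Carol prescribes, through $\Out$, all the values on $P$ and $P'$. By \eqref{eq.list}, all triples succeed with probability at most $(|F|^{2d+1}/\delta)\cdot2|F|^{-(2d+2)}=2\delta^{3d-1}$.
\end{itemize}
The sum is at most $(8(d+2)^2+4)\delta^{3d-2}<\delta^{2d}$, a contradiction.
\end{proof}

\subsection{An input that needs the oracle}

\begin{definition}
Strings $y_1,y_2,y_3$ \emph{serve} $\bar x=(x_1,x_2,x_3,x_4)$ \emph{with slack $\sigma$} if
\begin{align*}
C(y_i|x_i)&\le\sigma,& C(y_i)&\le dk+\sigma\qquad(i=1,2),\\
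C(y_3|y_1,y_2,x_3)&\le\sigma,& C(y_3)&\le(2d+1)k+\sigma,\\
C(x_4|x_1,x_2,y_3)&\le\sigma.
\end{align*}
\end{definition}

\begin{theorem}\label{th.counter}
For every $g$ there is a tuple $\bar x$ of four strings, of total length $n=\Theta(g^3)$, such that:
\begin{itemize}
\item[(a)] for all but a fraction $2^{-g}$ of the strings $z\in\{0,1\}^d$, some strings serve $\bar x$ with slack $O(\log n)$ when all complexities are conditional on $z$;
\item[(b)] without the condition, no strings serve $\bar x$ with slack $g$.
\end{itemize}
\end{theorem}

\begin{proof}
Enumerate the pairs $(q,y)$ with $q\in F^{d+1}$, $C(y|q)\le g$ and $C(y)\le dk+g$. Each $q$ occurs in fewer than $2^{g+1}$ pairs. Let $K$ be the number of pairs, and put
\[
B=|F|^{d+1}/4,\qquad r=\lfloor K/B\rfloor<2^{g+3}.
\]
By fact (1), the count $r$ yields a finished list that misses fewer than $B$ pairs. Call $q$ \emph{settled} if none of its pairs is missed. At least three quarters of the points are settled.

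For $1\le i\le2^{g+1}$, let $h_i(q)$ be the $i$th string listed with $q$, or a dummy value if there is none. These functions are total, are computable from $g$ and $r$, and have at most $2^{dk+g+1}$ values each. Let $S$ be the set that Lemma~\ref{lem.hash} computes from them. Consider the tuples
\begin{equation}\label{eq.tuple}
\bar x=\bigl(q,\ q',\ (r,\rho),\ \Phi_S(q,q',\rho)\bigr).
\end{equation}
Their length is $\Theta(dk)=\Theta(g^3)$.

Every such tuple satisfies (a). Indeed, $|S|/2^d\le2^{4-2m}\le2^{-g}$. For $z\notin S$ put
\[
y_1=q-q_0(1,z),\qquad y_2=q'-q'_0(1,z).
\]
The first coordinates vanish, so each takes $dk$ bits. Let $y_3$ list the coefficients of $f_\rho(y_1+t(1,z))$ and $f'_\rho(y_2+t(1,z))$. The coefficients of $t^d$ agree, so $2d+1$ field elements suffice. This string is computable from $g,z,y_1,y_2,r,\rho$. Substituting $t=q_0$ and $t=q'_0$ gives $x_4$.

Suppose now that every tuple \eqref{eq.tuple} can be served with slack $g$. If $q,q'$ are settled, then $y_1=h_i(q)$ and $y_2=h_{i'}(q')$ for some $i,i'$. Also $y_3$ and $x_4$ are produced from their conditions by programs $\pi,\pi'$ of length at most $g$. There are at most $2^{4(g+1)}$ choices of $(i,i',\pi,\pi')$. One of them therefore works for at least a fraction $\frac9{16}2^{-4(g+1)}\ge\delta$ of all triples $(q,q',\rho)$.

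Let $W$ be the function computed by $\pi$ with $r$ fixed. Give it a dummy value where $\pi$ does not halt or prints a string of complexity above $(2d+1)k+g$. Then $W$ has at most $|F|^{2d+1}/\delta$ values. Let $\Out$ be any total extension of the function computed by $\pi'$. The functions $h_i,h_{i'},W,\Out$ succeed with probability at least $\delta$, contrary to Lemma~\ref{lem.hash}. So some tuple \eqref{eq.tuple} satisfies (b).
\end{proof}

\begin{corollary}\label{co.false}
The conjecture of Muchnik and Romashchenko is false, even with its error term $O(\log n)$ replaced by $o(n^{1/3})$.
\end{corollary}

\begin{proof}
Take $\bar x$ from the theorem, for large $g$. At least half of the strings $z\in\{0,1\}^d$ satisfy (a), so one of these has $C(z|\bar x)\ge d-1$. Then $I(z:\bar x)=O(\log n)$. Let $\bar y$ serve $\bar x$ given $z$. Suppose that all subtuples of some $(\bar x,\bar y')$ had complexities within $g/3$ of those of $(\bar x,\bar y)$ given $z$. By symmetry of information, $\bar y'$ would serve $\bar x$ with slack $2g/3+O(\log n)\le g$. This contradicts (b).
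\end{proof}

\section{Summary of the results for comparison}
\begin{itemize}
\item For a pair, a random rectangle with success probability $2^{-\gamma}$ can be replaced by one with a name of $\gamma+O(\log n)$ bits (Theorem~\ref{th.code}).
\item The Gray--Wyner profile determines the extended profile, and the Ahlswede--K\"orner lemma holds for all triples of strings of complexity at most $n$ (Theorem~\ref{th.ext}, Corollary~\ref{co.ak}).
\item With two given strings and one extracted string, randomness changes the complexities by $O(\log n)$ (Corollary~\ref{co.pair}, Theorem~\ref{th.oracle}).
\item With four given strings and three extracted strings, it can change them by $\Omega(n^{1/3})$ (Corollary~\ref{co.false}).
\end{itemize}
We have not decided whether the change can be linear in $n$, or whether it can exceed $O(\log n)$ for three given strings and one extracted string. The case of very long conditions in Remark~\ref{rem.long} also remains open.

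\begin{thebibliography}{99}
\bibitem{BF90} D. Beaver and J. Feigenbaum, Hiding instances in multioracle queries, \emph{Proc. STACS}, 1990.
\bibitem{BS80} J. L. Bentley and J. B. Saxe, Decomposable searching problems I: static-to-dynamic transformation, \emph{J. Algorithms} 1 (1980).
\bibitem{BKVV} H. Buhrman, H. Klauck, N. Vereshchagin and P. Vit\'anyi, Individual communication complexity, arXiv, April 2003; \emph{J. Comput. System Sci.} 73 (2007).
\bibitem{BKV08} H. Buhrman, M. Kouck\'y and N. Vereshchagin, Randomised individual communication complexity, \emph{Proc. IEEE Conference on Computational Complexity}, 2008.
\bibitem{HW87} D. Haussler and E. Welzl, $\varepsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987).
\bibitem{LE18} C. T. Li and A. El Gamal, Extended Gray--Wyner system with complementary causal side information, \emph{IEEE Trans. Inform. Theory} 64 (2018).
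\bibitem{Mu02} An. Muchnik, Conditional complexity and codes, \emph{Theoret. Comput. Sci.} 271 (2002).
\bibitem{MR10} An. Muchnik and A. Romashchenko, Stability of properties of Kolmogorov complexity under relativization, \emph{Problems of Information Transmission} 46 (2010).
\bibitem{RSZ} A. Romashchenko, A. Shen and M. Zimand, 27 open problems in Kolmogorov complexity, arXiv:2203.15109.
\bibitem{SUV} A. Shen, V. Uspensky and N. Vereshchagin, \emph{Kolmogorov Complexity and Algorithmic Randomness}, American Mathematical Society, 2017.
\bibitem{VV10} N. Vereshchagin and P. Vit\'anyi, Rate distortion and denoising of individual data using Kolmogorov complexity, \emph{IEEE Trans. Inform. Theory} 56 (2010).
\end{thebibliography}

\end{document}
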